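# Nonlinear entropy perturbations to all orders for scalar fields with general kinetic terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear cosmological perturbations of $N$ scalar fields with an arbitrary Lagrangian $P(X^{IJ},\phi^K)$, a class that contains multi-field Dirac-Born-Infeld models. Taking the energy density as a clock, we obtain covariant evolution equations valid on all scales. On large scales they reduce, at every order of perturbation theory, to a closed local system for $2N-1$ gauge-invariant variables. Only $2N-2$ of these are entropy variables. We prove that the remaining one cannot be dropped at third order whenever entropy is converted into curvature, and we show in a solvable model that dropping it produces a spurious growth of the curvature perturbation. Finally, we determine all possible large-scale transfer maps. They are contact transformations, their conformal factor gives the curvature perturbation, and every such transformation is produced, to any finite order, by some $P(X,\phi^I)$ model.

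## 1 Introduction

When several scalar fields are active in the early universe, the curvature perturbation $\zeta$ keeps evolving outside the Hubble radius, because entropy perturbations feed it [1]. The nonlinear part of this conversion generates local non-Gaussianity. Models motivated by string theory typically involve many fields with non-standard kinetic terms, so one would like to describe the conversion without restricting the number of fields, the Lagrangian or the perturbative order.

The covariant formalism of Langlois and Vernizzi [2] is well suited to this question. Renaux-Petel and Tasinato [3] applied it to two fields with Lagrangian $P(X,\phi^I)$. They derived exact equations for the adiabatic and entropy covectors, and large-scale equations up to second order. The multi-field Dirac-Born-Infeld (DBI) action [4] is covered by their work on large scales only. Third-order equations were later obtained for two canonical fields [5] and for two-field sigma models [6]. Second-order variables have been constructed for generalized two-field models [7] and, recently, for sigma models with any number of fields [8]. In [3, 5, 6] the entropy variable is identified anew at each order. The equations also contain non-local terms, built from vectors $V_i$ and $V_i^{(3)}$, which have to be neglected to obtain a local system.

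In this paper we treat any number of fields, any $P(X^{IJ},\phi^K)$ and all orders together. We first derive exact equations, (11)–(13), and from them the local large-scale system (19). We then use this system to establish three results.

* The entropy equations close at third order only if there is no linear conversion into curvature. The obstruction is the linear transfer function itself (Sec. 6).
* The nonlinear change of $\zeta$ follows from the evolution of the other variables by differentiation, with no time integral (Sec. 7.1).
* The identity behind this formula is the *only* model-independent restriction on the transfer coefficients, at any order (Sec. 7.2).

Several ingredients are known. That each worldline follows a homogeneous solution on large scales is the separate universe picture, and the associated Hamilton-Jacobi theory is due to Salopek and Bond [9]. Its extension to $P(X^{IJ},\phi^K)$, and the decay of the error in the momentum constraint, are discussed in [10, 11]. A conserved Wronskian was used at linear order in [12]. Homogeneous cosmology has been formulated as a contact system by Sloan and collaborators [13]. Our contribution is the all-scale form of the equations, their reduction to entropy variables at all orders, and the three results above. As in [3, 5, 6], "large scales" means leading order in spatial gradients.

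## 2 Covariant formalism for scalars with general kinetic terms

We set $8\pi G=1$. Let $u^a$ be a unit timelike vector, with projected derivative $D_a$, shear $\Sigma_{ab}$ and expansion $3H=\nabla_au^a$. A dot is the Lie derivative along $u^a$, and the local number of e-folds $\alpha$ obeys $\dot\alpha=H$. The fields are minimally coupled to Einstein gravity, with Lagrangian $P(X^{IJ},\phi^K)$, where

$$X^{IJ}=-\tfrac12\nabla_a\phi^I\nabla^a\phi^J=\tfrac12\big(\dot\phi^I\dot\phi^J-Y^{IJ}\big),\qquad Y^{IJ}\equiv D_a\phi^ID^a\phi^J . \tag{1}$$

No field space metric is needed. With $P_{IJ}\equiv\partial P/\partial X^{IJ}$, the energy-momentum tensor is $T_{ab}=P_{IJ}\nabla_a\phi^I\nabla_b\phi^J+Pg_{ab}$. We define

$$\pi_I\equiv P_{IJ}\dot\phi^J,\qquad W\equiv\pi_I\dot\phi^I,\qquad \rho\equiv T_{ab}u^au^b=W-P . \tag{2}$$

Inserting $\nabla^a\phi^J=D^a\phi^J-u^a\dot\phi^J$ in the field equations $\nabla_a(P_{IJ}\nabla^a\phi^J)+P_{,I}=0$ gives

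$$\dot\pi_I+3H\pi_I-P_{,I}=j_I,\qquad j_I\equiv\nabla_a\big(P_{IJ}D^a\phi^J\big). \tag{3}$$

We assume that $P$ is smooth, that $\dot\phi^I\mapsto\pi_I$ is invertible, and that $\rho>0$, $W>0$, $H\neq0$ and $\dot\rho\ne0$. Then $\rho$ is a function of $(\phi,\pi,Y)$, with

$$d\rho=\dot\phi^Id\pi_I-P_{,I}\,d\phi^I+\tfrac12P_{IJ}\,dY^{IJ}. \tag{4}$$

Together with (3), this implies

$$\dot\rho=-3HW+\mathcal D,\qquad \mathcal D\equiv\dot\phi^Ij_I+\tfrac12P_{IJ}\dot Y^{IJ}. \tag{5}$$

Our clock is the scalar $h$ defined by $\rho=3h^2$, with the sign of $H$. It satisfies

$$\dot h=-\tfrac12W\nu,\qquad \nu\equiv\frac1h\Big(H-\frac{\mathcal D}{3W}\Big). \tag{6}$$

To any scalar $f$ we associate a derivative with respect to this clock, and a covector orthogonal to $u^a$:

$$f'\equiv\dot f/\dot h,\qquad f_a\equiv\nabla_af-f'\,\nabla_ah .$$

In particular, $\alpha_a$ is the curvature covector $\zeta_a$ of [2]. The map $f\mapsto f_a$ obeys the chain rule, with $h_a=0$. Since the Lie derivative commutes with the gradient of a scalar,

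$$\dot f_a=\nabla_a(\dot hf')-\dot hf''\nabla_ah-f'\nabla_a\dot h=\dot h\,(f')_a . \tag{7}$$

## 3 The multi-field case

### 3.1 Definition of adiabatic and entropy variables

We write the field coordinates as $\phi^I=(\sigma,s^A)$, with $A=1,\dots,n$ and $n=N-1\ge1$, in a region where $\Pi\equiv\pi_\sigma>0$. The direction of the momentum is described by

$$y_A\equiv-\pi_A/\Pi .$$

At fixed $(\phi,y,Y)$ one has $\partial\rho/\partial\Pi=W/\Pi\neq0$. We can therefore solve $\rho=3h^2$ for $\Pi$, and define

$$K(h,\sigma,s,y,Y)\equiv 2/\Pi . \tag{8}$$

Substituting $\pi_I=\Pi\,(1,-y_A)$ in (4) gives

$$\frac WK\,dK=-6h\,dh-\Pi\,\dot s^Ady_A-P_{,I}\,d\phi^I+\tfrac12P_{IJ}\,dY^{IJ}, \tag{9}$$

from which we read

$$\partial_h\ln K=-\frac{6h}W,\qquad K_{,y}=-\frac{2\dot s}{W},\qquad K_{,I}=-\frac{KP_{,I}}W . \tag{10}$$

Indices $A$ are omitted when no confusion is possible.

### 3.2 Evolution of the covectors

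The second relation in (10) gives $\dot s$. The identity $W=\Pi(\dot\sigma-y\cdot\dot s)$ then gives $\dot\sigma$. Finally, $\dot y_A=-(\dot\pi_A+y_A\dot\pi_\sigma)/\Pi$, and the friction term of (3) cancels in this combination because $\pi_A+y_A\pi_\sigma=0$. Using (6) and (10), we find

$$
\begin{aligned}
\nu\,\sigma'&=y\cdot K_{,y}-K,\\
\nu\,s'&=K_{,y},\\
\nu\,y_A'&=-K_{,A}-y_AK_{,\sigma}+\frac KW\,(j_A+y_Aj_\sigma).
\end{aligned}\tag{11}
$$

Let us abbreviate this as $\nu Z'=F(h,Z,Y)+r$, where $Z=(\sigma,s,y)$ and $r$ is the term containing $j_I$. By (7), the covectors $Z_a=(\sigma_a,s_a,y_a)$ obey

$$\dot Z_a=-\frac W2\Big[\frac{\partial F}{\partial Z}\,Z_a+\frac{\partial F}{\partial Y^{IJ}}\,Y^{IJ}_a+r_a-Z'\nu_a\Big]. \tag{12}$$

Equations (11) and (12) hold on all scales and for any congruence. For two fields, the entropy covector of [3] is the combination of $\sigma_a$ and $s_a$ normal to $\dot\phi^I$.

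### 3.3 Generalized covariant perturbations

Equations (5) and (6) give $\alpha'=-2h/(W-\mathcal D/3H)$. Applying (7), we obtain the exact law

$$\dot\zeta_a=-H\,\Big(\ln\Big|W-\frac{\mathcal D}{3H}\Big|\Big)_a . \tag{13}$$

The comoving energy density covector is also simple in these variables:

$$\epsilon_a\equiv D_a\rho-\frac{\dot\rho}{W}\,\pi_ID_a\phi^I=-\frac{\dot\rho}W\,\pi_I\phi^I_a=3h\nu\,\Pi\,(\sigma_a-y\cdot s_a). \tag{14}$$

When $u^a$ is hypersurface orthogonal, the Gauss and Codazzi equations give

$$3H^2=3h^2+\tfrac12\Sigma_{ab}\Sigma^{ab}-\tfrac12{}^{(3)}\!R,\qquad 2D_aH+\pi_ID_a\phi^I=D^b\Sigma_{ab}.$$

The second constraint can be rewritten as

$$\Pi\,(\sigma_a-y\cdot s_a)=D^b\Sigma_{ab}+2\big(\nu^{-1}D_ah-D_aH\big). \tag{15}$$

## 4 Approximate equations

### 4.1 Expansion in spatial gradients

As in [2, 3], we take $u^a$ hypersurface orthogonal, with an acceleration of first order in gradients. Then $Y^{IJ}$, $j_I$, $\mathcal D$ and ${}^{(3)}\!R$ are of second order, and we drop them. We also drop $\Sigma_{ab}\Sigma^{ab}$. (If this term is kept, it scales as $e^{-6\alpha}$ along each worldline and acts there as one more free massless field.) Hence $H=h$ and $\nu=1$, and

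$$\sigma'=y\cdot K_{,y}-K,\qquad s'=K_{,y},\qquad y'=-K_{,s}-yK_{,\sigma},\qquad 3\alpha'=\partial_h\ln K , \tag{16}$$

with $K$ evaluated at $Y=0$. These equations imply $K'=\partial_hK-KK_{,\sigma}$. We call a solution *shear-free* if the right hand side of (15) is negligible too, so that

$$\sigma_a=y\cdot s_a . \tag{17}$$

Let us now choose a homogeneous background, denoted by a bar. Since $\bar\pi_I\dot{\bar\phi}{}^I\neq0$, we can take the lines of constant $\sigma$ tangent to the kernel of $\bar\pi_I$, with the trajectory at $s=0$. Then $\bar y=0$, and (16) gives $\bar K_{,s}=\bar K_{,y}=0$ and $\bar\sigma'=-\bar K$. The function $\mu(h)\equiv e^{3\bar\alpha}\bar\Pi$ obeys $\mu'=\bar K_{,\sigma}\,\mu$. On slices of constant $h$ we define $\zeta\equiv\alpha-\bar\alpha$ and

$$
\begin{gathered}
z\equiv\mu\,(\sigma-\bar\sigma),\qquad p\equiv\mu\,y,\qquad \chi\equiv\zeta-\tfrac13\ln(K/\bar K),\\
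\mathcal H(h,s,p,z)\equiv\mu\big[K(h,\bar\sigma+z/\mu,s,p/\mu)-\bar K\big]-\bar K_{,\sigma}\,z .
\end{gathered}\tag{18}
$$

The function $\mathcal H$ has no constant or linear terms. Substitution in (16) gives

$$s'=\mathcal H_{,p},\qquad p'=-\mathcal H_{,s}-p\,\mathcal H_{,z},\qquad z'=p\cdot\mathcal H_{,p}-\mathcal H,\qquad 3\chi'=\mathcal H_{,z}. \tag{19}$$

*The first three equations form a closed local system for $2N-1$ variables, valid to all orders in their amplitude. The fourth determines $\zeta$.* They are Hamilton's equations in contact form.

For any variation $\delta$ between neighbouring solutions, (19) gives

$$(\delta z-p\cdot\delta s)'=-\mathcal H_{,z}\,(\delta z-p\cdot\delta s).$$

With $\vartheta\equiv dz-p\cdot ds$, this means

$$\big(e^{3\chi}\vartheta\big)'=0 . \tag{20}$$

In spacetime, (20) is the conservation of $e^{3\alpha}\epsilon_a/H$. In particular, the constraint (17) restricts only the initial data.

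We will also use $\psi\equiv(s,p)$ and $w\equiv z-\frac12s\cdot p$. Let $\mathbb J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\Omega(\psi,\tilde\psi)=\psi^T\mathbb J\tilde\psi$. Then $\vartheta=dw+\frac12\Omega(\psi,d\psi)$, and

$$\psi'=\mathbb J\,\partial_\psi\mathcal H-\tfrac12\psi\,\partial_w\mathcal H,\qquad w'=\tfrac12\psi\cdot\partial_\psi\mathcal H-\mathcal H . \tag{21}$$

We denote this vector field by $X_{\mathcal H}$. It satisfies $\vartheta(X_{\mathcal H})=-\mathcal H$.

### 4.2 Conservation of the curvature perturbation

For a single field, (17) makes $\sigma$ uniform on slices of constant $h$, and $\zeta$ is conserved. For $N\geq2$ the constraint imposes no pointwise restriction. Indeed, any $(\psi,w)$ near the origin is the end of a short curve along which $\vartheta=0$. One first follows a loop in the $(s^1,p_1)$ plane, which changes $w$ by the signed area enclosed, and then the straight segment to $\psi$, which leaves $w$ unchanged. Composing this curve with a spatial profile gives shear-free initial data.

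By (16), $\zeta$ is therefore conserved for all small shear-free perturbations if and only if $\partial_h\ln K=-6h/W$ depends on $h$ alone. Locally this means $K=g(h)\,k(\sigma,s,y)$, so that $\rho$ is a function of $\Pi k$, which is homogeneous of degree one in the momenta. For $P(X,\phi^I)$ models, the condition is that $P$ depend only on $X/k(\phi)^2$. This is the multi-field form of the barotropic condition of [14].

## 5 Perturbations at any order

### 5.1 Gauge-invariant variables

Our variables are scalars evaluated on a given worldline at a given energy density, so they do not depend on the time slicing. To express them in an arbitrary slicing, label the slices by $\bar h$, keep the spatial coordinates constant along $u^a$, and write $h=\bar h+\delta h$. Lagrange's inversion formula gives

$$f\big|_{h=\bar h}=f+\sum_{k\ge1}\frac{(-1)^k}{k!}\,\partial_{\bar h}^{\,k-1}\big[\delta h^k\,\partial_{\bar h}f\big].$$

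(See [15] for the case of $\zeta$.) Expanding $\Psi=(\psi,w)=\sum_k\Psi^{(k)}$, the equation at order $k$ is

$$\Psi^{(k)\prime}=\sum_{l=1}^{k}\frac1{l!}\sum_{k_1+\dots+k_l=k}\partial^lX_{\mathcal H}\big|_0\big[\Psi^{(k_1)},\dots,\Psi^{(k_l)}\big].$$

No new variable has to be identified at any order.

### 5.2 Two fields up to third order

Consider $P(X,\phi^I)$ with two fields. In Fermi coordinates along the trajectory, the field metric is $ds^2+b^2(\sigma,s)\,d\sigma^2$, with $b(\sigma,0)=1$. Solving $\rho=3h^2$ for the norm of the momentum defines a function $v(h,\phi)\equiv2/|\pi|$, and

$$K=v\sqrt{b^{-2}+y^2}. \tag{22}$$

The kinetic term enters only through $v$. For DBI models with warp factor $f$ and potential $V$, one has $4/v^2=2E+fE^2$, where $E=3h^2-V$.

Set $A=v/b$, $M=vb$ and $\lambda=\partial_h\ln v$. For shear-free perturbations, (17) shows that $\delta\sigma\equiv\sigma-\bar\sigma$ starts at second order. Expanding (16), with coefficients evaluated on the background and derivatives taken at fixed $h$, we obtain through third order

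$$
\begin{aligned}
s'={}&vy+M_{,s}sy+\big[\tfrac12M_{,ss}s^2+v_{,\sigma}\delta\sigma-\tfrac12vy^2\big]y,\\
y'={}&-A_{,ss}s-v_{,\sigma}y-\big[\tfrac12A_{,sss}s^2+A_{,s\sigma}(\delta\sigma+sy)+\tfrac12M_{,s}y^2\big]\\
&-\big[\tfrac16A_{,ssss}s^3+A_{,ss\sigma}(s\,\delta\sigma+\tfrac12s^2y)+\tfrac12M_{,ss}sy^2+v_{,\sigma\sigma}\delta\sigma\,y+\tfrac12v_{,\sigma}y^3\big],\\
\delta\sigma'={}&-v_{,\sigma}\delta\sigma-\tfrac12A_{,ss}s^2+\tfrac12vy^2-\big[A_{,s\sigma}s\,\delta\sigma+\tfrac16A_{,sss}s^3-\tfrac12M_{,s}sy^2\big],\\
3\zeta'={}&\lambda_{,s}s+\big[\lambda_{,\sigma}\delta\sigma+\tfrac12\lambda_{,ss}s^2\big]+\big[\lambda_{,s\sigma}s\,\delta\sigma+\tfrac16\lambda_{,sss}s^3\big].
\end{aligned}\tag{23}
$$

These equations extend the third order to non-standard kinetic terms, including DBI.

### 5.3 Comparison with the first and second order

Here and in Sec. 6, a dot on a perturbation is a derivative with respect to background time. At linear order $y=-\dot s/\dot\sigma$, and (23) gives

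$$\ddot s+\Big(3H+\frac{\dot P_{,X}}{P_{,X}}\Big)\dot s+m^2s=0,\qquad m^2=\frac{\dot\sigma^2A_{,ss}}{v}.$$

At fixed $\rho$ one has $|\pi|_{,s}=P_{,s}/\dot\sigma$ and $X_{,I}=c_s^2(P_{,I}-\dot\sigma^2P_{,XI})/P_{,X}$, where $c_s$ is the sound speed. Moreover, $b=1-(P_{,s}/W)s-\frac12\mathcal Ks^2+\dots$, where $\mathcal K$ is the Gaussian curvature of field space. It follows that

$$m^2=-\frac{P_{,ss}}{P_{,X}}+\dot\sigma^2\mathcal K+\frac{2P_{,s}^2+c_s^2(P_{,s}-\dot\sigma^2P_{,Xs})^2}{\dot\sigma^2P_{,X}^2},$$

which is the effective mass $\mu_s^2+\Xi^2/c_s^2$ of [3].

At second order, $s^{(2)}$ is the variable $\delta s^{(2)}$ of [3], and their comoving density is $\delta\epsilon^{(2)}=3He^{-3\bar\alpha}w^{(2)}$. The constraint (17) becomes

$$\partial_iw^{(2)}=e^{3\bar\alpha}P_{,X}V_i,\qquad V_i\equiv\tfrac12(s\,\partial_i\dot s-\dot s\,\partial_is).$$

Equation (21) gives $w^{(2)\prime}=0$, which is the decay law for $V_i$ found in [3].

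The last equation in (16) reads $\dot\zeta=H(\bar W/W-1)$. At fixed $\rho$, the gradient of $W$ is $\xi_I\equiv(1+c_s^2)P_{,I}-c_s^2\dot\sigma^2P_{,XI}$. Therefore

$$\dot\zeta^{(2)}=-\frac HW\Big[\xi_ss^{(2)}+\xi_\sigma\Big(\frac{w^{(2)}}\mu-\frac{s\dot s}{2\dot\sigma}\Big)+\Big(\xi_{s;s}+X_{,s}\,\xi_{s,X}-\frac{2\xi_s^2}W\Big)\frac{s^2}2\Big].$$

This agrees term by term with the second-order equation of [3], which extends the all-order expression for $\dot\zeta$ given for sigma models in [6] to the present Lagrangians when read in its unexpanded form above.

## 6 Third order perturbations

### 6.1 The entropy equations do not close

When $V_i=0$, one has $w^{(2)}=0$, and the entropy variables evolve on their own through second order. To go further, we return to general $N$ and $P$. We assign weight one to $\psi$ and weight two to $w$, and expand

$$\mathcal H=\mathcal H_2(h,\psi)+\big[C(h,\psi)+w\,\ell(h)\cdot\psi\big]+\dots, \tag{24}$$

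where $\mathcal H_2$ is quadratic and $C$ is cubic. Let $S(h)$ be the symplectic matrix that propagates $\psi$ under $\mathcal H_2$, starting from $h_1$.

The function $K-\bar K$ has no term linear in $\psi$. By (19), an initial entropy perturbation $\psi_1$ therefore changes $\zeta$ between $h_1$ and $h_2$ by

$$\Delta\zeta^{(1)}=T\cdot\psi_1,\qquad T\equiv\frac13\int_{h_1}^{h_2}S^T\ell\,dh .$$

The vector $T$ is the usual linear transfer function.

The same coefficient $\ell$ controls the effect of $w$ on $\psi$. The linearization of (21) is $\psi'=\mathbb J\partial_\psi\mathcal H_2+w\,\mathbb J\ell$ and $w'=0$. Using $S^{-1}\mathbb J=\mathbb JS^T$, we find the reciprocity relation

$$\frac{\partial\psi_2}{\partial w_1}\bigg|_0=3\,S(h_2)\,\mathbb J\,T . \tag{25}$$

Now choose a profile $f(\mathbf x)$ that vanishes far away and equals one near a point $\mathbf x_0$. Along one entropy direction, take the initial data

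$$s=\varepsilon f,\qquad p=\gamma\varepsilon^2f(f-1),\qquad z=\gamma\varepsilon^3\big(\tfrac13f^3-\tfrac12f^2\big).$$

They are shear-free, since $dz=p\,ds$, and they have $V_i=0$. Near $\mathbf x_0$ we have $\psi_1=(\varepsilon,0)$ for every $\gamma$, whereas $w_1=-\gamma\varepsilon^3/6$. By (25), at $\mathbf x_0$,

$$\psi_2(\gamma)-\psi_2(0)=-\tfrac12\gamma\varepsilon^3\,S(h_2)\,\mathbb J\,T+O(\varepsilon^4). \tag{26}$$

Two configurations whose entropy variables coincide in a whole neighbourhood thus evolve differently at third order. Conversely, if $\ell\equiv0$, then $w$ enters $\psi'$ only multiplied by $\psi$ or $w$, so $w=O(\varepsilon^3)$ affects $\psi$ only at fourth order. We conclude:

*For shear-free perturbations with $w^{(2)}=0$, the entropy variables obey a closed local equation through third order if and only if the linear transfer function vanishes on every time interval.*

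This is not an artefact of our definition of $\psi$. Suppose that the model is symmetric under $s\to-s$ before and after the conversion. Any smooth redefinition of $\psi$ that is odd under this symmetry has no term linear in $w$ at those times, so it cannot remove (26).

Nor can $w^{(3)}$ be set to zero by a choice of initial conditions. When $w^{(2)}=0$, equations (21) and (24) give

$$w^{(3)\prime}=\tfrac12\,C\big(h,\psi^{(1)}\big). \tag{27}$$

Unlike $w^{(2)}$, it is sourced continuously.

### 6.2 A solvable example

References [5, 6] use the slices on which their adiabatic variable vanishes as approximate comoving slices of uniform density. For a straight trajectory in flat field space, their third-order adiabatic variable on uniform density slices is $w^{(3)}/\mu$, and $\partial_iw^{(3)}=e^{3\bar\alpha}V_i^{(3)}$. The approximation therefore amounts to $w^{(3)}=0$.

To test it, take two canonical fields $(\sigma,s)$, and let $d$ be the signed distance to the curve $\sigma=\gamma s^3/3$. Near the $\sigma$ axis, $d=\sigma-\gamma s^3/3+O(s^4)$. Choose the potential $V=U(d)$.

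The gradient lines of $d$ are the straight normals to the curve. If $\bar\sigma(t)$ is a single-field solution in the potential $U$, the motion $d=\bar\sigma(t)$ along any of these normals is a homogeneous solution with the same $H(t)$. Assign different normals to different worldlines. The momentum is orthogonal to the level curves of $d$, so (17) holds. All worldlines have the same expansion history, so $\zeta$ is constant to all orders.

On uniform density slices of this solution, $s^{(1)}$ is constant in time and, to leading order,

$$\delta\sigma=\tfrac13\gamma s^3,\qquad y=\gamma s^2,\qquad w/\mu=-\tfrac16\gamma s^3 .$$

These values solve (23), with $\zeta'=0$. Setting $w=0$ instead gives $\delta\sigma=\gamma s^3/2$, hence $\delta V=\gamma U_{,\sigma}s^3/6$, and

$$\dot\zeta^{(3)}\big|_{w=0}=\frac{2H\,\delta V}{\dot\sigma^2}=\frac{\gamma HU_{,\sigma}}{3\dot\sigma^2}\,s^3 .$$

In slow roll this is a spurious change of $-\gamma Hs^3/\dot\sigma$ per e-fold, which does not decay.

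The term is also present in the ekpyrotic solution of [5]. There $s^{(1)}\propto1/t$ and $s^{(2)}=\kappa_3\sqrt{\epsilon_{\rm ek}}\,(s^{(1)})^2/8$, with $\kappa_3$ the cubic coupling and $\epsilon_{\rm ek}$ the fast-roll parameter. This gives

$$V_i^{(3)}=-\frac{\kappa_3\sqrt{\epsilon_{\rm ek}}}{16\,t}\,\big(s^{(1)}\big)^2\,\partial_is^{(1)} .$$

We have not computed its effect on the numerical trispectra of [5, 6].

## 7 The nonlinear transfer map

### 7.1 Curvature perturbation from the entropy solution

Let $\Phi$ be the map that takes $(s,p,z)$ at $h_1$ to its value at $h_2$. Its Taylor coefficients are the transfer coefficients of all orders. Equation (20) states that

$$\Phi^*\vartheta=e^{-3\Delta\chi}\,\vartheta,\qquad \Phi(0)=0,\qquad \Delta\chi(0)=0 . \tag{28}$$

Thus $\Phi$ is a contact transformation, with conformal factor $e^{-3\Delta\chi}$.

The kernel of $\vartheta$ is spanned by the $2n$ vectors $\hat\partial=(\partial_s+p\,\partial_z,\ \partial_p)$. Let $\mathsf G\equiv\hat\partial\psi_2$ be the corresponding $2n\times2n$ Jacobian of the final entropy variables. We take the exterior derivative of (28) and evaluate it on these vectors. Since $d\vartheta=ds\wedge dp$, we obtain

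$$\mathsf G^T\mathbb J\,\mathsf G=e^{-3\Delta\chi}\,\mathbb J .$$

Taking the determinant gives

$$\Delta\zeta=-\frac{\ln\det\mathsf G}{3(N-1)}+\frac13\Big[\ln\frac K{\bar K}\Big]_{h_1}^{h_2}. \tag{29}$$

This formula is fully nonlinear. In perturbation theory, it determines the curvature perturbation at order $k$ from the transfer coefficients through order $k+1$ and the values of $K$ at the two ends.

### 7.2 Absence of further relations

One may ask whether the transfer coefficients obey other universal identities. They do not, even within the Lagrangians of [3] and with the background held fixed.

*Let $\bar\sigma$ be a solution for one canonical field with potential $U(\sigma)$, with $\dot{\bar\sigma}>0$ and $H\ne0$ between $h_1$ and $h_2$. Let $N\ge2$, let $m$ be a positive integer, and let $\Phi$ be any smooth map defined near the origin that satisfies (28) for some function $\Delta\chi$. Then there is an $N$-field Lagrangian $P(X,\phi^I)$, with flat field metric, such that:*

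1. *$(\bar\sigma,s=0)$ is a solution with the same $H(t)$, and $P_{,X}=c_s=1$ along it;*
2. *$P=X-U(\sigma)$ near both ends of the trajectory;*
3. *the transfer map agrees with $\Phi$ through order $m$.*

The proof is given in the Appendix. Its inductive step follows the method used by Klingenberg and Takens, and by Carballo and Miranda, to perturb jets of symplectic return maps [16]. Here the target map need not be close to the unperturbed one, it is a contact map, and the sound speed is held fixed.

For example, let $\mathcal N(s)$ be any smooth function vanishing at the origin. The map

$$(s,p,z)\mapsto\big(s,\ e^{-3\mathcal N}(p-3z\,\mathcal N_{,s}),\ e^{-3\mathcal N}z\big)$$

satisfies (28) with $\Delta\chi=\mathcal N$. On the shear-free data $p=z=0$, it gives $\Delta\zeta=\mathcal N(s)$. Any local relation between curvature and entropy can therefore be produced, to any finite order, on a straight trajectory with unit sound speed.

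## 8 Conclusions

We have derived exact covariant equations for any number of scalar fields with Lagrangian $P(X^{IJ},\phi^K)$. On large scales they become a local system generated by one function, which reproduces the second-order curvature equation of [3] and gives all higher orders by Taylor expansion. The non-local terms of earlier work are replaced by one additional variable, $w$, with its own local equation.

This variable is needed. It is generated at third order by the cubic interactions, and it acts back on the entropy perturbations through the same transfer function that converts them into curvature. Trispectrum calculations in the adiabatic-entropy basis should therefore include it.

With $w$ included, the large-scale transfer maps are characterized completely at every finite order: they are the contact transformations (28). This characterization concerns the classical evolution at leading order in gradients. It does not constrain the statistics generated at horizon crossing.

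## Appendix A: Realization of a given transfer map

### A.1 The family of Lagrangians

For the canonical model, $v=v_0\equiv2/\sqrt{6h^2-2U(\sigma)}$. We take

$$v=v_0+\mu^{-1}\eta(h,s,z),\qquad z=\mu\,\big(\sigma-\bar\sigma(h)\big).$$

Here $\eta$ is a polynomial in $(s,z)$ whose coefficients are smooth and supported strictly between $h_1$ and $h_2$. It contains none of the monomials $1$, $s^A$, $z$, $z^2$.

On the background, $v$ and $v_0$ then agree together with their first and second derivatives in $(h,\sigma)$, and $v_{,s}=0$. We can therefore solve $|\pi|=2/v$ for $\rho=3h^2$ near the background. On the background itself, $\partial\rho/\partial|\pi|=\dot{\bar\sigma}$ and $\partial^2\rho/\partial|\pi|^2=1$. The Legendre transform in $|\pi|$ defines $P(X,\phi^I)$ near the trajectory, and we join it to $X-U$ with a cutoff. Properties 1 and 2 hold.

Since $K=v\sqrt{1+y^2}$, the Hamiltonian is

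$$\mathcal H=\mathcal H\big|_{\eta=0}+\eta\,\sqrt{1+p^2/\mu^2}.$$

We choose the part $\eta_k$ of weight $k$ successively, up to $k=2m+2$. This fixes all Taylor coefficients of order at most $m$. We write $\tilde\Phi$ for the transfer map of the model under construction.

### A.2 Linear order

At lowest weight, (28) forces $\Phi$ to have the form $(\psi,w)\mapsto(S\psi,\,w+q(\psi))$, with $q$ quadratic and

$$dq+\tfrac12\Omega(S\psi,S\,d\psi)=\tfrac12\Omega(\psi,d\psi).$$

The exterior derivative of this equation shows that $S$ is symplectic, and then $q=0$.

In the model, $\mathcal H_2=\bar vp^2/2\mu+\eta_2(h,s)$. After changing the time variable and the sign of $p$, the linear equation is $d^2s/d\tau^2=Q(\tau)s$, with $Q$ an arbitrary symmetric matrix. We claim that, on any interval, every symplectic matrix is the propagator of some smooth, compactly supported $Q$.

For symmetric $B$, let $\mathsf U(B)=\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ and $\mathsf L(B)=\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$. These matrices generate the symplectic group. It suffices to use $\mathsf U(B)$ with $B$ invertible, since every symmetric matrix is a sum of two invertible ones. Free propagation is $\mathsf U(\tau)$, and an impulse in $Q$ gives any $\mathsf L$. For invertible $B$ and any $\tau>0$, direct multiplication shows that

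$$\mathsf U(B)=\mathsf L(-B_2)\,\mathsf U(\tau)\,\mathsf L(B_1)\,\mathsf U(\tau)\,\mathsf L(-B_2),\qquad B_1=\frac{B-2\tau}{\tau^2},\quad B_2=\tau B^{-1}B_1 .$$

Every symplectic matrix is therefore produced, on any interval, by finitely many equally spaced impulses.

The group is thus a countable union of images of smooth maps from impulse strengths to propagators. By Sard's theorem, some matrix $S_0$ is attained at a point where one of these maps is a submersion. Realizing $S=(SS_0^{-1})S_0$ on two adjacent intervals, we attain any $S$ at a submersive point. If the impulses are replaced by narrow smooth bumps, the map changes by a locally $C^1$-small amount, so $S$ is still attained. This proves the claim.

We can now prescribe $S(h)$ at finitely many times. The symplectic group acts transitively on nonzero linear forms. Hence, at such a time $h_r$, the form $L_r(\psi)\equiv(S(h_r)\psi)^{s^1}$ can be chosen freely. We fix $\eta_2$ so that:

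* (a) $S(h_2)$ is the matrix $S$ of $\Phi$;
* (b) the powers $L_r^d$ span the homogeneous polynomials of degree $d$, for each $d\le2m+2$;
* (c) at four successive times, $L_r$ equals $s^1,\ p_1,\ s^1,\ p_1$.

Condition (b) can be met because powers of linear forms span all homogeneous polynomials.

### A.3 Higher orders

Suppose that $\tilde\Phi^{-1}\circ\Phi$ changes $\psi$ by terms of weight at least $k-1$, and $w$ by terms of weight at least $k$. By (a), this holds for $k=3$. The terms of weights exactly $k-1$ and $k$ form a vector field $X$. The weight-$k$ part of (28) says that $\mathcal L_X\vartheta$ is proportional to $\vartheta$. Hence $X=X_{F}$, where $F=-\vartheta(X)$ is a polynomial of weight $k$.

Adding $\eta_k$ changes $\mathcal H$ by $\eta_k$ plus terms of higher weight. By variation of constants, it replaces $\tilde\Phi$ by $\tilde\Phi\circ(\mathrm{id}+X_{\tilde F}+\dots)$, where the dots have higher weight and

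$$\tilde F(\psi,w)=\int_{h_1}^{h_2}\eta_k\big(h,S(h)\psi,w\big)\,dh .$$

Here $\eta_k$ is expressed in the variables $(\psi,w)$. The induction proceeds if we can arrange $\tilde F=F$.

The attainable $\tilde F$ form a subspace of a finite-dimensional space, so this subspace is closed. Take $\eta_k\propto z^j(s^1)^d$, with $2j+d=k$, and concentrate its coefficient near $h_r$. Since $z=w+\frac12s\cdot p$, the subspace contains

$$w^jL_r^d+(\text{lower powers of }w).$$

By (b) and induction on $j$, every polynomial of weight $k$ is attainable, with one exception. At $k=4$ we cannot produce $w^2$, because $z^2$ was excluded in order to keep $c_s=1$.

### A.4 The remaining coefficient

Let $\kappa$ be the coefficient of $w_1^2$ in the final value of $w$, for $\psi_1=0$. By (21), the coefficient of $w^2$ in $F$ at step $k=4$ is $\kappa(\tilde\Phi)-\kappa(\Phi)$. It is therefore enough to use the freedom left at step $k=3$ to make these two numbers equal.

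The terms $z\,s^A$ in $\eta_3$ determine the vector $\ell$ of (24). For $\psi_1=0$, equation (21) gives

$$\psi=w_1S\beta+O(w_1^2),\qquad \beta(h)\equiv\int_{h_1}^h\mathbb JS^T\ell\,dh ,$$

and

$$w'=-\tfrac12w\,\ell\cdot\psi-\tfrac12w^2\,\partial_w^2\mathcal H\big|_0+O(w_1^3).$$

Since $\ell\cdot S\beta=-\Omega(\beta,\beta')$, we obtain

$$\kappa(\tilde\Phi)=-\frac12\int_{h_1}^{h_2}\partial_w^2\mathcal H\big|_0\,dh+\frac12\int\Omega(\beta,d\beta).$$

The first term does not depend on $\eta$. The condition on $\ell$ at step $k=3$ fixes only the endpoint $\beta(h_2)$.

Concentrate $\ell$, directed along $s^1$, near the four times of (c), with integrals $(1,1,-1,-1)$ or $(1,-1,-1,1)$. The path $\beta$ then approximates a unit square, traversed in one direction or the other. By (b) with $d=1$, a small correction closes the path exactly. We obtain two functions $\ell_\pm$ with $\beta(h_2)=0$ and with areas of opposite signs.

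Let $\ell_0$ give the required endpoint. Then $\ell_0+t\,\ell_\pm$ gives the same endpoint for every real $t$. Along these two lines, $\kappa(\tilde\Phi)$ is a quadratic polynomial in $t$, with leading coefficients of opposite signs. It therefore takes every real value, and we choose $\kappa(\tilde\Phi)=\kappa(\Phi)$.

We then complete step $k=3$ with terms cubic in $s$, which affect neither $\ell$ nor $\kappa$. Step $k=4$ no longer requires $w^2$, and the induction establishes property 3.
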